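# Broadband Wave Rectification in Chirped Nonlinear Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nearly ideal wave diode that works over a whole band of frequencies is presented. It is described by the one-dimensional Discrete Nonlinear Schrödinger equation with a uniform Kerr coefficient and a weak chirped potential, placed between two linear leads. We prove that one sufficiently long sample transmits a fraction larger than $1-\varepsilon$ from one side and smaller than $\varepsilon$ from the other. This holds simultaneously for all wavenumbers in any prescribed closed subinterval of $(0,\pi/2)$, for all intensities in a window of arbitrarily large ratio, and on every branch of stationary solutions. In terms of the scaled incident intensity $p$, the forward reflection is $O(p^{-2/3})$ and the backward transmission is of order $1/p$. The effect is due to autoresonant locking of the reflected wave, which occurs for one direction of incidence only.

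---

Rectifying waves with a passive, lossless structure is a long-standing goal in optics and acoustics. An ideal "wave diode" would transmit everything arriving from one side and reflect everything arriving from the other, whatever the frequency and intensity. Reciprocity excludes this in linear, time-reversal symmetric media. Lepri and Casati [1] constructed exact scattering states of the Discrete Nonlinear Schrödinger (DNLS) equation in which two unequal nonlinear layers transmit very differently in the two directions, at the same frequency and incident amplitude. The asymmetry is largest in windows of multistability near nonlinear resonances. It therefore depends on the tuning and on the branch selected.

Resonant diodes have since been much improved. Kerr multilayers can reach high forward transmission, at a cost in bandwidth [2]. A single nonlinear resonator trades transmission against intensity range [3], and coupled resonators overcome that bound [4]. These devices still operate near their resonances. A recent one reaches a contrast of 53 dB, and exceeds 20 dB over about 10 MHz at 10 GHz [5]. A broader band was proposed in Ref. [6], using frequency conversion and absorption.

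Graded structures offer another route [7]. The closest precedent for the one studied here is Ref. [8], where direction-dependent switching was found numerically in chirped gratings with uniform Kerr nonlinearity. Soliton diodes based on chirped gratings have also been proposed [9]. The mechanism we use is spatial autoresonance, introduced by Friedland [10]. Its threshold [11], and the sensitivity of nonlinear level crossings to the direction of the sweep [12], are well known.

In the present Letter we show that, within the model of Ref. [1], there is no trade-off between bandwidth, intensity range, forward transmission and backward blocking. One explicit family of samples approaches the ideal in all four respects, and does so for every stationary solution. To our knowledge, this has not been established before for a lossless Kerr system.

More precisely, we consider

$$
\omega\psi_n=V_n\psi_n-\psi_{n+1}-\psi_{n-1}+\alpha_n|\psi_n|^2\psi_n,\qquad \omega=-2\cos k, \tag{1}
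$$

with $V_n=\alpha_n=0$ outside $1\le n\le N$. A wave incident from the left has the form

$$
\psi_n=\begin{cases}R_0e^{ikn}+Re^{-ikn}, & n\le 1,\\ Te^{ikn}, & n\ge N,\end{cases} \tag{2}
$$

and a wave incident from the right is its mirror image. We write $t_+$ and $t_-$ for $|T|^2/|R_0|^2$ in the two cases. Current conservation gives $|R_0|^2=|R|^2+|T|^2$. Since $|R_0|^2$ is a continuous function of $|T|^2$ that vanishes at zero, every incident intensity admits at least one solution. There may be many.

Our sample is

$$
\alpha_n=\alpha>0,\qquad V_n=vh\cos\frac{h^2(N-n)^2}{2},\qquad h=\sqrt{\pi/N}, \tag{3}
$$

and we define the scaled incident intensity $p=\alpha|R_0|^2/h$. The main result is the following.

*Fix $v>0$, $p_{\max}>0$ and a closed interval $K\subset(0,\pi/2)$. There is an $N_0$ such that, for $N\ge N_0$ and all $k\in K$, every solution with $0<p\le p_{\max}$ satisfies*

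$$
t_+>1-3\left(\frac vp\right)^{2/3},\qquad t_-<\frac{p_*}{p},\qquad p_*=\max\left(7,\frac{342}{v^2}\right). \tag{4}
$$

Given $\varepsilon\in(0,1)$ and $\Lambda>1$, take $p_1=\max[v(3/\varepsilon)^{3/2},\,p_*/\varepsilon]$ and $p_{\max}=\Lambda p_1$. Then $t_+>1-\varepsilon$ and $t_-<\varepsilon$ throughout $K\times[p_1,\Lambda p_1]$. The choice of $\alpha$ places this window at any desired physical intensity. The interval $K$ may span arbitrarily many octaves of $k$. For instance, it may contain both $k=0.1$ and $k=1.57$, the two values used in the examples of Ref. [1].

The physical picture is simple. Each wavenumber meets the Bragg condition at one place in the sample, and the growth of the reflected wave shifts that condition through the Kerr effect. For one direction of incidence the shift compensates the chirp, and reflection keeps building up. For the other it adds to the chirp, and reflection soon stops. The proof has three steps: we control the field far from the resonance, derive a limit equation near it, and analyze that equation in each direction.

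As usual [1,13], we iterate Eq. (1) starting from the transmitted wave. Renumber the layers from the output side, and let $\sigma=\pm1$ correspond to $t_\pm$. Then $V_n=vh\cos\theta_n$, with

$$
\theta_n=\tfrac12\sigma h^2(n-n_\sigma)^2,\qquad q_n=\sigma h^2(n-n_\sigma),\qquad \xi_n=\frac{\sigma(q_n-2k)}{h}, \tag{5}
$$

where $n_+=1$ and $n_-=N$. The local wavenumber $q_n$ of the grating sweeps $[0,\pi)$, and $\theta_{n+1}-\theta_n=q_n+O(h^2)$. The scaled distance $\xi_n$ from the resonance increases by $h$ per layer and obeys $|\xi_n|\le\pi/h$. As $N\to\infty$, we have $\xi_1\to-\infty$ and $\xi_N\to+\infty$, uniformly in $k\in K$.

Put $s=\sin k$ and $c=v/(4s)$. From now on, measure intensities in units of $2sh/(3\alpha)$. The transmitted and incident intensities are denoted by $j$ and $P=3p/(2s)$.

Define $A_n,B_n$ by $\psi_m=A_ne^{ikm}+B_ne^{-ikm}$ for $m=n-1,n$, and let

$$
w_n=A_n\bar B_ne^{2ikn},\qquad Z_n=|A_n|^2+|B_n|^2,\qquad \rho_n=|\psi_n|^2=Z_n+2\,\mathrm{Re}\,w_n. \tag{6}
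$$

Equation (1) is equivalent to $A_{n+1}=A_n-iu_n\psi_ne^{-ikn}$ and $B_{n+1}=B_n+iu_n\psi_ne^{ikn}$, where $u_n=h(\rho_n/3+2c\cos\theta_n)$. This gives the exact transfer map

$$
\begin{aligned}
w_{n+1}&=e^{2ik}\left[w_n-iu_n(Z_n+2w_n)-u_n^2\rho_n\right],\\
Z_{n+1}&=Z_n-4u_n\,\mathrm{Im}\,w_n+2u_n^2\rho_n,
\end{aligned} \tag{7}
$$

which preserves $Z_n^2-4|w_n|^2=j^2$. The orbit starts at $w_1=0$, $Z_1=j$, and ends at $Z_{N+1}=2P-j$. In particular,

$$
1-t_\sigma=\frac{Z_{N+1}-j}{2P}. \tag{8}
$$

The first step is a barrier property of this map.

*(B) For every $Z_{\max}$ and $\eta>0$ there is an $L$ with the following property. On a stretch of consecutive layers with $|\xi_n|\ge L$, the sequence $Z_n$ cannot cross an interval of length $\eta$ contained in $[0,Z_{\max}]$, in either direction. The number $L$ is independent of $N$, $\sigma$, $j$ and $k\in K$.*

First-order averaging is not enough to prove (B), since errors of order $h^2$ add up to order one over $N$ layers. Below, constants may depend on $K$, $v$, $Z_{\max}$ and $\eta$. On the stretch we have $h\le\pi/|\xi_n|\le\pi/L$ and $\sum h/\xi_n^2=O(1/L)$.

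Because $\rho_n\le2\min(Z_n,Z_{n+1})$, a step that begins or ends below $Z_{\max}$ changes $Z$ by $O(h)$. A crossing therefore contains, for each third of the interval, a shorter stretch on which $Z_n$ stays in that third and changes by at least $\eta/4$. We choose the outer third that is farther from $\sin(6k)/(3h)$, so that

$$
|\sin 6k-3hZ_n|\ge h\eta/2. \tag{9}
$$

It suffices to show that $Z_n$ changes by $O(L^{-1/2})$ on this shorter stretch.

Let $\lambda=2\cos k$, $F_n=\lambda+2su_n$ and $S_n=\mathrm{Re}(\bar\psi_n\psi_{n+1})$. Since $\psi_{n+1}+\psi_{n-1}=F_n\psi_n$,

$$
S_n+S_{n-1}=F_n\rho_n,\qquad \rho_{n+1}-\rho_{n-1}=F_n(S_n-S_{n-1}).
$$

Moreover, Eq. (6) gives $S_n-S_{n-1}=-4s\,\mathrm{Im}\,w_n+2su_n\rho_n$. Consider

$$
E_n=(1+b_n)\rho_{n+1}+(1+b_{n+1})\rho_n-(\lambda+g_n)S_n+\kappa\rho_n\rho_{n+1}. \tag{10}
$$

For $b_n=g_n=0$ this is the invariant of the integrable McMillan map [14]. The added terms account for the grating. The identities above give exactly

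$$
\begin{aligned}
E_n-E_{n-1}={}&\left[(1+b_n+\kappa\rho_n)F_n-\lambda-\tfrac12(g_n+g_{n-1})\right](S_n-S_{n-1})\\
&+\left[b_{n+1}-b_{n-1}-\tfrac12F_n(g_n-g_{n-1})\right]\rho_n.
\end{aligned} \tag{11}
$$

We choose

$$
\kappa=-\frac{2sh}{3\lambda},\qquad b_n=\frac{hv\lambda\cos\theta_n}{D_n},\qquad g_n=\frac{4hv\cos(q_n/2)\cos(\theta_n+q_n/2)}{D_n},
$$

where $D_n=4\cos^2(q_n/2)-\lambda^2=2(\cos q_n-\cos2k)$. For $k\in K$ we have $1/D_n=O(1/h|\xi_n|)$. Hence $b_n$, $g_n$ and $\kappa$ are $O(1/|\xi_n|)$. Since $\rho_n+\rho_{n+1}-\lambda S_n=2s^2Z_{n+1}$, it follows that

$$
E_n=2s^2Z_{n+1}+O(1/L). \tag{12}
$$

The slow variation of $q_n$ produces errors $O(h/\xi_n^2)$. Up to such errors,

$$
\tfrac12(g_n+g_{n-1})=hv\cos\theta_n+\lambda b_n,\qquad
\tfrac12(g_n-g_{n-1})=\frac{b_{n+1}-b_{n-1}}{\lambda}=-\frac{2hv\sin q_n\sin\theta_n}{D_n}.
$$

All first-order terms in Eq. (11) thus cancel, leaving

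$$
E_n-E_{n-1}=4su_n\left[\frac{hv\rho_n\sin q_n\sin\theta_n}{D_n}-2s(b_n+\kappa\rho_n)\,\mathrm{Im}\,w_n\right]+O(h/\xi_n^2). \tag{13}
$$

To sum this expression, call

$$
Y_n=\Phi(Z_n)\,w_n^{\mu_1}\bar w_n^{\mu_2}e^{il\theta_n}
$$

a term of type $(\mu,l)$, where $\mu=\mu_1-\mu_2$ and $\Phi,\Phi'$ are bounded. By Eq. (7), $Y_{n+1}=e^{i\Omega_n}Y_n+O(h)$ with $\Omega_n=2\mu k+lq_n$. Setting $\zeta_n=e^{i\Omega_n}-1-h$, we have

$$
\zeta_nY_n=Y_{n+1}-Y_n+O(h),\qquad |\zeta_n|^2\ge h^2+|e^{i\Omega_n}-1|^2,\qquad \zeta_{n+1}-\zeta_n=O(h^2).
$$

Let the coefficients $a_n$ satisfy $a_n=O(h/|\xi_n|)$ and $a_{n+1}-a_n=O(h^2/\xi_n^2)$. Summation by parts and the Cauchy–Schwarz inequality give

$$
\Big|\sum a_nY_n\Big|\le\frac CL+C\sum\frac{h^2}{|\xi_n||\zeta_n|}
\le\frac CL+C\Big(\sum\frac h{\xi_n^2}\Big)^{1/2}\Big(\sum\frac{h^3}{|\zeta_n|^2}\Big)^{1/2}. \tag{14}
$$

The last sum is bounded if $l\ne0$, because $\Omega_n$ then sweeps a bounded interval in steps of size $|l|h^2$. It is also bounded if $l=0$ and $2\mu k$ stays away from the multiples of $2\pi$. In both cases Eq. (14) is $O(L^{-1/2})$.

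The explicit part of Eq. (13) is a finite combination of such products $a_nY_n$, with $|\mu|\le3$. It is odd under $(w,\theta)\to(\bar w,-\theta)$, so it contains no term of type $(0,0)$. The types $(\pm1,0)$ and $(\pm2,0)$ are covered by Eq. (14), since $K\subset(0,\pi/2)$. The only remaining contribution is a bounded multiple of $h^2\,\mathrm{Im}\,w_n^3$, which is also covered if $|k-\pi/3|\ge0.1$.

For $|k-\pi/3|<0.1$ we use the nonlinear frequency shift. From Eq. (7),

$$
w_{n+1}^3-w_n^3=d(Z_n)w_n^3+hW_n+O(h^2),\qquad d(Z)=e^{6ik}(1-3ihZ)-1,
$$

where $W_n$ consists of terms with $l\ne0$ or $\mu\in\{1,2,4\}$. By Eq. (9), $|d|\ge h\eta/2$ on the chosen third. Hence $\chi=h/d$ and its first two derivatives are bounded there. Multiplying by $h\chi(Z_n)$, summing by parts and using $Nh^3=\pi h$, we find

$$
h^2\sum w_n^3=4he^{6ik}\sum\chi'(Z_n)\,u_nw_n^3\,\mathrm{Im}\,w_n-h^2\sum\chi(Z_n)W_n+O(h).
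$$

Every term on the right has a coefficient of order $h^2$, and has either $l\ne0$ or $\mu\in\{1,2,4,5\}$. For these $\mu$ and $k$, the angle $2\mu k$ stays away from the multiples of $2\pi$, so Eq. (14) applies again. Thus $E_n$ changes by $O(L^{-1/2})$ in all cases. With Eq. (12), this proves (B).

We now turn to the resonant region. Put $y_n=w_ne^{-i\theta_n}$. For bounded $\xi_n$ and $Z_n$, Eq. (7) gives

$$
y_{n+1}-y_n=-ih\left[(\sigma\xi_n+Z_n)y_n+cZ_n\right]+h\sum_{l=-2,-1,1}C_l\,e^{il\theta_n}+O(h^2),
$$

where the $C_l$ are polynomials in $y_n,\bar y_n,Z_n$. Here $q_n=2k+O(h)$, and $2k$ and $4k$ stay away from the multiples of $2\pi$. Summation by parts shows that the oscillating terms contribute $O(h)$ on any bounded interval of $\xi$. By Gronwall's inequality, $y_n$ follows with error $O(h)$ a solution of

$$
y'=i(\tau-x)y-icZ,\qquad Z=\sqrt{j^2+4|y|^2},\qquad x=Z-j,\qquad \tau=-\sigma\xi-j. \tag{15}
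$$

The prime denotes $d/d\xi$. Solutions exist for all $\xi$, since $|y|$ grows at a rate of at most $cZ$.

Take any sequence of orbits with $N\to\infty$, $k\in K$ and $j$ bounded. Property (B), applied to $[j,j+\eta]$, shows that $Z_n-j\le\eta$ until $\xi_n$ reaches $-L(\eta)$. Along a subsequence, therefore, $k$ and $j$ converge, and the orbits converge on bounded $\xi$ intervals to a solution of Eq. (15) with $x\to0$ as $\xi\to-\infty$. Applying (B) beyond the resonance gives

$$
\begin{aligned}
x(\xi)\le x_0\ \text{for all large }\xi\quad&\Longrightarrow\quad\limsup\,(Z_{N+1}-j)\le x_0,\\
x(\xi)\to\infty\quad&\Longrightarrow\quad Z_{N+1}\to\infty.
\end{aligned} \tag{16}
$$

No information is needed about the map at large amplitude, where it may be chaotic. An orbit that gets there cannot return.

Both directions are governed by the function

$$
H=Q-\tau x,\qquad Q=\tfrac12x^2+4c\,\mathrm{Re}\,y.
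$$

Equation (15) gives $x'=-4c\,\mathrm{Im}\,y$ and $(\mathrm{Re}\,y)'=(x-\tau)\,\mathrm{Im}\,y$. Hence $dH/d\tau=-x$ and $d(H/\tau)/d\tau=-Q/\tau^2$. At the output end, $\tau\to\sigma\infty$, both $Q$ and $H/\tau$ tend to zero. Integrating the second identity shows that $H\to0$ there as well. Consequently

$$
H(\tau)=\int_\tau^{\sigma\infty}x\,d\tilde\tau. \tag{17}
$$

Consider first the forward direction, $\sigma=+1$, where $\tau$ decreases and $H\ge0$. Let $m=c^2j$. Since $4|y|^2=x(x+2j)$,

$$
4c|y|\le2cx+2\sqrt{2mx}\le\tfrac14x^2+M,\qquad M=8c^2+4m^{2/3}.
$$

The last step follows by maximizing $2cx-x^2/8$ and $2\sqrt{2mx}-x^2/8$ separately. Therefore

$$
\tfrac14x^2-\tau x-M\le H\le\tfrac34x^2-\tau x+M. \tag{18}
$$

For $\tau>\tau_0=\sqrt{3M}$, the right-hand side is negative at $x=2\tau/3$. Since $H\ge0$ and $x$ starts from zero, $x$ stays below this value. Thus $x(\tau_0)\le2\tau_0/3$, and $H(\tau_0)\le M$.

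The left inequality in Eq. (18) gives $x\le X$, where $X=2\tau+2\sqrt{\tau^2+H+M}$. Differentiating $X^2/4-\tau X=H+M$ yields

$$
\frac{dX}{d\tau}=\frac{X-x}{X/2-\tau}\ge0.
$$

So $X$ does not increase as $\tau$ decreases. For all $\tau\le\tau_0$ we obtain

$$
x\le X(\tau_0)\le2(\sqrt3+\sqrt5)\sqrt M<8\sqrt M. \tag{19}
$$

The first inequality in Eq. (4) is trivial unless $(v/p)^{2/3}\le1/3$. Suppose that it fails along a sequence with $N\to\infty$, and pass to a subsequence on which $p$ also converges. Put $\nu=c/P=v/(6p)$. Since $j\le P$, Eqs. (8), (16) and (19) give

$$
\limsup\,(1-t_+)\le\frac{4\sqrt M}{P}\le8\sqrt{2\nu^2+\nu^{4/3}}<2.7\left(\frac vp\right)^{2/3}.
$$

This contradiction proves the forward bound.

In the backward direction, $\sigma=-1$, the variable $\tau$ increases and $H\le0$. We show that the reflected wave locks to the grating whenever

$$
m\ge32,\qquad j\ge10. \tag{20}
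$$

We first claim that $H(0)<-\pi$. Suppose instead that $\int_{-\infty}^0x\,d\tau\le\pi$. The local reflection amplitude $r=2y/(Z+j)$ satisfies

$$
r'=i(\tau-x)r-ic(1+r^2),\qquad x=2|r||y|\ge2j|r|^2. \tag{21}
$$

On $\tau\le0$ it follows that $\|r\|_2^2\le\pi/(2j)$. There, $H\le0$ also implies $x^2/2\le4c|y|$, so $x|r|\le4c$. Hence $|r|\le(2c/j)^{1/3}=c(2/m)^{1/3}$.

Multiply the imaginary part of Eq. (21) by $\gamma=-\sin\tau$ and integrate over $[-\pi,0]$. This gives

$$
2c=\int\left(\tau\gamma\,\mathrm{Re}\,r+\gamma'\,\mathrm{Im}\,r\right)d\tau-\int\gamma x\,\mathrm{Re}\,r\,d\tau-c\int\gamma\,\mathrm{Re}(r^2)\,d\tau.
$$

Now $\int(\tau^2\gamma^2+\gamma'^2)\,d\tau=\pi^3/6+\pi/4<6$. The bounds on $r$ therefore imply

$$
2\le\sqrt{\frac{3\pi}{m}}+\pi\left(\frac2m\right)^{1/3}+\frac{\pi}{2j}.
$$

Under Eq. (20) the right-hand side is less than $1.95$, which proves the claim.

Next let $\Delta=\tau-x$ and

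$$
G=H+\tfrac12\tau^2=\tfrac12\Delta^2+4c\,\mathrm{Re}\,y,
$$

so that $G'=\Delta$ and $G(0)<-\pi$. As long as $G<0$, we can write $y=-|y|e^{i\varphi}$ with $|\varphi|<\pi/2$. Equation (15) then gives

$$
\varphi'=\Delta+\frac{cZ}{|y|}\cos\varphi>G'.
$$

Thus $G(\tau)\le G(0)+\varphi(\tau)-\varphi(0)<G(0)+\pi<0$, and $G$ never reaches zero. The phase stays locked for all $\tau\ge0$, and $(\tau-x)^2<8c|y|\le4c(x+j)$. This forces $x\to\infty$.

Suppose now that the second inequality in Eq. (4) fails along a sequence with $N\to\infty$. Then $j=t_-P\ge3p_*/(2s)$. Since $s\le1$, this exceeds both $10$ and $512s^2/v^2=32/c^2$, so Eq. (20) holds in the limit. By Eq. (16), $Z_{N+1}\to\infty$. But $Z_{N+1}\le2P\le3p_{\max}/s$ is bounded. This completes the proof of Eq. (4).

The power $1/p$ in the backward bound is sharp. Consider a sequence of backward orbits with $N\to\infty$ and $j\to0$. The limit solution has $x=2|y|$, and $H\le0$ gives $|\tau|x\le2cx$ for $\tau<0$. So $y$ vanishes for $\tau<-2c$, and hence everywhere. By Eq. (16), $P\to0$. It follows that there is a $p_0>0$, depending only on $K$ and $v$, such that for large $N$

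$$
\frac{p_0}{p}<t_-<\frac{p_*}{p},\qquad 1\le p\le p_{\max}. \tag{22}
$$

The backward output is thus clamped between two levels that do not depend on the input. The rectifying factor $f=(t_+-t_-)/(t_++t_-)$, taken at equal incident intensities, obeys $1-f=O(1/p)$ uniformly over the band.

The ideal limit itself cannot be attained on all branches. If a solution has $t_+=1$, its complex conjugate is a solution with $t_-=1$ at the same frequency and intensity (see also Ref. [15]). The residual forward reflection allowed by Eq. (4) is therefore necessary.

The upper half of the band follows by symmetry. The substitution $\psi_n\to(-1)^n\bar\psi_n$ maps $(k,V_n,\alpha)$ to $(\pi-k,-V_n,-\alpha)$ and preserves the direction of incidence. The sign changes do not affect (B), provided $h$ is replaced by $-h$ in the expression $\sin6k-3hZ_n$ and in $d(Z)$. After conjugating $y$, the limit equation is Eq. (15) with $\sigma$ reversed. Hence the same sample satisfies Eq. (4) for $\pi-k\in K$, with $t_+$ and $t_-$ exchanged.

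What do these results imply for wavepackets? Equation (4) concerns stationary waves, and we have proved neither their dynamical stability nor a corresponding bound for pulses. The issue matters, since highly transmitting states of the dimer can be oscillatorily unstable [16]. The proof also gives no explicit value of $N_0$, and it excludes $k=\pi/2$ and the band edges. Finally, we have considered incidence from one side at a time. Blocking a weak backward signal in the presence of a strong forward one is a different problem, subject to known restrictions [15,17].

In conclusion, a DNLS lattice with one Kerr coefficient and a weak chirped potential rectifies stationary waves arbitrarily well. One sample does so over any prescribed closed interval in the interior of a half band, over an arbitrarily wide range of intensities, and on every solution branch. The estimates are explicit and require no tuning of the frequency to an isolated resonance. To the extent that the DNLS equation describes layered photonic or phononic media, they point to chirped Kerr gratings as candidates for broadband passive rectification.

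---

[1] S. Lepri and G. Casati, Phys. Rev. Lett. **106**, 164101 (2011).

[2] S. V. Zhukovsky and A. G. Smirnov, arXiv:1010.4274.

[3] D. L. Sounas and A. Alù, Phys. Rev. B **97**, 115431 (2018).

[4] D. L. Sounas, J. Soric, and A. Alù, Nat. Electron. **1**, 113 (2018); K. Y. Yang *et al.*, arXiv:1905.04818.

[5] B. MacKay, A. Mohamed, A. Alù, and S. Barzanjeh, arXiv:2611.10915.

[6] A. Rangelov and S. Longhi, arXiv:1612.05607.

[7] M. Scalora, J. P. Dowling, C. M. Bowden, and M. J. Bloemer, J. Appl. Phys. **76**, 2023 (1994).

[8] J.-M. Liu, C.-J. Liao, S.-H. Liu, and W.-C. Xu, Chin. Phys. Lett. **13**, 285 (1996).

[9] *Slow-light all-optical soliton diode based on tailored Bragg-grating structure*, arXiv:1505.02660.

[10] L. Friedland, Phys. Fluids B **4**, 3199 (1992).

[11] J. Fajans, E. Gilson, and L. Friedland, Phys. Plasmas **6**, 4497 (1999); L. A. Kalyakin, Russ. Math. Surv. **63**, 791 (2008); A. Barak, Y. Lamhot, L. Friedland, and M. Segev, Phys. Rev. Lett. **103**, 123901 (2009).

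[12] B. Wu and Q. Niu, Phys. Rev. A **61**, 023402 (2000); O. Zobay and B. M. Garraway, Phys. Rev. A **61**, 033603 (2000); M. Jona-Lasinio *et al.*, Phys. Rev. Lett. **91**, 230406 (2003).

[13] F. Delyon, Y.-E. Lévy, and B. Souillard, Phys. Rev. Lett. **57**, 2010 (1986); D. Hennig and G. P. Tsironis, Phys. Rep. **307**, 333 (1999).

[14] E. M. McMillan, in *Topics in Modern Physics*, edited by W. E. Brittin and H. Odabasi (Colorado Associated University Press, Boulder, 1971), p. 219.

[15] D. E. Fernandes and M. G. Silveirinha, arXiv:1803.11453.

[16] S. Lepri and G. Casati, arXiv:1211.4996.

[17] Y. Shi, Z. Yu, and S. Fan, Nat. Photon. **9**, 388 (2015).
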